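\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Exact Shear Wave Propagation Lengthscale for Arbitrary Relaxation Spectra and Its Divergence in Mode Coupling Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We have derived the longest wavelength at which the transverse current spectrum of a liquid peaks at nonzero frequency, for any nonnegative stress relaxation function. It equals $2\pi(K_1+\sqrt{K_0K_2})^{1/2}$, where the $K_n$ are time moments of that function. For every distribution of relaxation times, the peak is unique and its frequency rises with wavevector. In overdamped mode coupling theory (MCT), we prove that this length and two other common propagation lengths are bounded above and below by multiples of the viscosity. Their exponent is therefore that of the viscosity, 2.46 for hard spheres, rather than the reported value of 1.2. We also obtain the optimal lower bound on the length from any number of measured acoustic frequencies and damping rates, and show that such data give no upper bound.
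\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A supercooled liquid carries shear waves of short wavelength, as a solid does, while transverse momentum of long wavelength diffuses \cite{balucani,boonyip}. The wavelength separating these regimes grows as the $\alpha$ relaxation slows. Because it is defined by an ordinary linear response, this length offers a direct way to compare theories of vitrification with experiment.

Ahluwalia and Das reported that, in the mode coupling theory (MCT) of hard spheres, the length diverges at the ideal glass transition with an exponent $\delta=1.2$ \cite{das1}. The divergence is cut off in the extended theory \cite{das2}. Torchinsky, Johnson, and Nelson tested the prediction by Impulsive Stimulated Brillouin Scattering (ISBS) in triphenylphosphite (TPP) \cite{tjn}. They located a crossover temperature $T_c=231$~K from the decoupling of shear and longitudinal relaxation, and with it obtained $\delta\approx1.2$. Their lengths were computed from a formula for Debye relaxation, although the measured spectra were much broader.

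A single relaxation time also underlies the usual formula for the threshold wavevector, now called the $k$-gap \cite{yang,baggioli}. The same model gives a stress correlation length proportional to the relaxation time \cite{maier}, which suggests that $\delta$ should equal the larger exponent of the viscosity. Models with several modes have been used to describe simulations \cite{mizuno,puzzles}. We know of no earlier closed formula that has been shown to give the onset of the shear peak for a general spectrum, and of no proof that decides between the two exponents.

Below, we supply both. We show that three moments of the stress relaxation function fix the onset exactly. We then bound the propagation length directly from the MCT equations, without a scaling ansatz. Finally, we determine the full range of lengths compatible with a set of ISBS measurements, which removes the need for a fitting function.

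Section~\ref{sec:gen} defines three criteria for propagation. The threshold is derived in Sec.~\ref{sec:thr}, the MCT bounds in Sec.~\ref{sec:mct}, and the bounds from data in Sec.~\ref{sec:data}. We then discuss the consequences for hard spheres and for TPP. The work is analytical, and no new measurements or simulations are reported.

\section{\label{sec:gen}Shear Waves -- General Considerations}

The normalized transverse current correlator at wavevector $q=2\pi/\Lambda$ obeys \cite{balucani,boonyip}
\begin{equation}\label{eq:eom}
\dot C(t)+q^2\nu_\infty C(t)+q^2\int_0^t g(t')C(t-t')\,dt'=0,
\end{equation}
with $C(0)=1$. Here $g(t)$ is the stress relaxation function divided by the density $\rho$, and $\nu_\infty\ge0$ is a background kinematic viscosity. We write $g(0)=c_\infty^2$ and, unless stated otherwise, use the long wavelength limit of $g$. The Laplace transform of $C$ is $1/[s+q^2K(s)]$, where
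\begin{equation}
K(s)=\nu_\infty+\int_0^\infty g(t)e^{-st}\,dt .
\end{equation}
We define the moments
\begin{equation}
K_0=K(0),\qquad K_n=\frac{1}{n!}\int_0^\infty t^ng(t)\,dt\quad(n\ge1).
\end{equation}
The shear viscosity is $\eta=\rho K_0$, and $\nu_r=K_0-\nu_\infty$ is the relaxing part of $K_0$.

We call a liquid \emph{relaxational} if $g$ is a nonzero superposition of decaying exponentials with positive weights. In that case
\begin{equation}\label{eq:spec}
K(s)=\int\frac{d\sigma(\tau)}{1+s\tau},\qquad K_n=\int\tau^n\,d\sigma(\tau),
\end{equation}
where $\sigma$ is a positive measure on $\tau\ge0$ with weight $\nu_\infty$ at $\tau=0$. It may be discrete or continuous.

Setting $u=q^{-2}$ and $K(i\omega)=A(\omega)-i\omega B(\omega)$, the current spectrum is
\begin{equation}\label{eq:S}
S(\omega)={\rm Re}\,\frac{1}{i\omega+q^2K(i\omega)}=\frac{uA}{A^2+\omega^2(u-B)^2}.
\end{equation}
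A shear wave may be recognized in three ways. Each defines a length, namely the supremum of the wavelengths at which the feature occurs. The \emph{peak} length $L_p$ requires $S(\omega)>S(0)$ for some $\omega$. The \emph{reversal} length $L_r$ requires $C(t)<0$ for some $t$. The \emph{overdamping} length $L_0$, used in Ref.~\cite{tjn} and considered here for relaxational liquids, requires a root $s=-\Gamma+i\omega$ with $\omega>0$ of
\begin{equation}\label{eq:disp}
us+K(s)=0 .
\end{equation}
A nonnegative $C$ has its largest spectral value at $\omega=0$, so $L_r\ge L_p$. For Debye relaxation, $g=c_\infty^2e^{-t/\tau}$ with $\nu_\infty=0$, one has the textbook values
\begin{equation}\label{eq:debye}
L_0=L_r=4\pi c_\infty\tau,\qquad L_p=2\sqrt2\,\pi c_\infty\tau .
\end{equation}

We will need a condition that excludes all three features. Suppose that $g\ge0$ and that, for some $x>0$, the integral defining $K(-x)$ converges with
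\begin{equation}\label{eq:none}
K(-x)<ux .
\end{equation}
The function $E=Ce^{xt}$ then has $\dot E(0)>0$. As long as $E$ has been increasing, Eq.~(\ref{eq:eom}) gives $\dot E\ge[x-q^2K(-x)]E>0$. Thus $E$ increases forever and $C$ stays positive. This is a standard nonoscillation criterion \cite{philos}.

For a relaxational liquid, the imaginary and real parts of Eq.~(\ref{eq:disp}) with $\omega>0$ are equivalent to
\begin{equation}\label{eq:root}
u=\int\frac{\tau\,d\sigma}{|1+s\tau|^2},\qquad
\int\frac{(1-2\Gamma\tau)\,d\sigma}{|1+s\tau|^2}=0 .
\end{equation}
We integrate the identity
\begin{equation}
\frac{|1+s\tau|^2}{1-x\tau}-x\tau-(1-2\Gamma\tau)=\frac{\tau^2|s+x|^2}{1-x\tau}
\end{equation}
against $d\sigma/|1+s\tau|^2$. Convergence of $K(-x)$ requires $x\tau<1$ almost everywhere, so a root would imply $K(-x)-ux>0$. Equation~(\ref{eq:none}) therefore excludes complex roots as well.

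\section{\label{sec:thr}Shear Waves -- The Exact Threshold}

We first assume only that $g\ge0$ is integrable and nonzero, that $K_2$ is finite, and that the liquid dissipates at every frequency, $A(\omega)>0$. The function $g$ need not be monotonic. We will show that $S(\omega)$ exceeds $S(0)$ at some frequency \emph{if and only if}
\begin{equation}\label{eq:crit}
q^2\left(K_1+\sqrt{K_0K_2}\right)>1 .
\end{equation}

The functions in Eq.~(\ref{eq:S}) satisfy
\begin{eqnarray}
K_0-A(\omega)&=&\int_0^\infty g(t)(1-\cos\omega t)\,dt,\\
B(\omega)&=&\int_0^\infty g(t)\,\frac{\sin\omega t}{\omega}\,dt .
\end{eqnarray}
Since $S(0)=u/K_0$, the inequality $S(\omega)>S(0)$ is equivalent to
\begin{equation}\label{eq:window}
|u-B(\omega)|<w(\omega)\equiv\frac{\sqrt{A(K_0-A)}}{\omega},
\end{equation}
and $w>0$ for all $\omega>0$. The inequalities $\sin y\le y$ and $1-\cos y\le y^2/2$ give $B\le K_1$ and $w\le\sqrt{K_0K_2}$. Hence Eq.~(\ref{eq:crit}) is necessary.

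Conversely, dominated convergence gives $B\to K_1$ and $w\to\sqrt{K_0K_2}$ as $\omega\to0$. If Eq.~(\ref{eq:crit}) holds, there is thus a frequency $\omega_1>0$ at which $u<B+w$. If $B(\omega_1)\le u$, then Eq.~(\ref{eq:window}) holds at $\omega_1$. Otherwise, since $B$ is continuous and vanishes at infinity, $B=u$ at some higher frequency, and Eq.~(\ref{eq:window}) holds there. This proves the criterion, and yields
\begin{equation}\label{eq:Lp}
L_p=2\pi\left(K_1+\sqrt{K_0K_2}\right)^{1/2}.
\end{equation}
The proof treats one wavevector at a time. Equation~(\ref{eq:crit}) therefore also applies to a $q$-dependent memory function, with the moments evaluated at that $q$.

A broad or bimodal relaxation spectrum might be expected to produce further maxima, possibly lower than $S(0)$. We now show that for a relaxational liquid $S$ has \emph{exactly one} local maximum on $\omega\ge0$, at every $q$.

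Consider first $n$ distinct rates $\lambda_k>0$ with weights $\mu_k>0$, and let
\begin{equation}
Z(s)=us+\nu_\infty+\sum_{k=1}^n\frac{\mu_k}{s+\lambda_k}.
\end{equation}
Its $n+1$ zeros $s_j$ have negative real parts, because ${\rm Re}\,Z>0$ for ${\rm Re}\,s\ge0$. They are simple for all but finitely many $u$, which we set aside for now. On each of the $n-1$ real intervals between adjacent poles, $Z$ runs from $+\infty$ to $-\infty$. This is the familiar interlacing property of viscoelastic oscillators \cite{muller}. On each of the two outer intervals, $Z$ has the same sign at both ends. Real zeros with $Z'<0$ therefore outnumber those with $Z'>0$ by exactly $n-1$.

With $z=\omega^2$, the even part of the partial fraction expansion of $1/Z$ gives
\begin{equation}
S=u\sum_{j=1}^{n+1}\frac{-s_j/Z'(s_j)}{z+s_j^2}.
\end{equation}
We regard this as a real rational function on the whole $z$ axis. Its real poles come from the real $s_j$, lie at $z<0$, and have residues with the sign of $Z'(s_j)$.

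Choose a level $h>0$ for which all solutions of $S=h$ are simple, which excludes finitely many levels. As $z$ runs from $-\infty$ to $+\infty$, the function $S-h$ begins and ends negative. It jumps from positive to negative at a pole with negative residue, and the other way at a pole with positive residue. The numbers of upward and downward crossings of the level must then obey
\begin{equation}
N_\uparrow-N_\downarrow=n-1,\qquad N_\uparrow+N_\downarrow\le n+1,
\end{equation}
where the second relation holds because $S=h$ is an equation of degree $n+1$. It follows that $N_\downarrow\le1$.

A dip in $S$ between two higher values would force two downward crossings of some such level, since $S\to0$ at high frequency. Consequently
\begin{equation}
S(\omega_2)\ge\min\{S(\omega_1),S(\omega_3)\}
\end{equation}
whenever $0\le\omega_1<\omega_2<\omega_3$. This inequality survives pointwise limits. It thus extends to the excluded values of $u$ and, by approximating $\sigma$ with finite sums, to every relaxational liquid. Finally, $S$ is analytic and nonconstant for $\omega>0$, so it has no flat interval. It has a single maximum, at a frequency $\omega_p$, and $\omega_p>0$ precisely when $\Lambda<L_p$.

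The frequency $\omega_p$ also increases strictly with $q$ above threshold. To see this, note that $z=\omega_p^2$ minimizes
\begin{equation}
W(z,u)=\frac uS=A+\frac{z(u-B)^2}{A}.
\end{equation}
Both $A=\int d\sigma/(1+z\tau^2)$ and $B=\int\tau\,d\sigma/(1+z\tau^2)$ decrease strictly with $z$. Let $z_1>0$ be the minimizer for $u_1$. Then $B(z_1)\le u_1$, since otherwise a larger $z$ with $B=u_1$ would give $W=A(z)<W(z_1,u_1)$. For $u_2>u_1$, the difference
\begin{equation}
W(z,u_2)-W(z,u_1)=(u_2-u_1)\frac{z(u_1+u_2-2B)}{A}
\end{equation}
therefore has a positive derivative for $z\ge z_1$. Hence $W(z,u_2)$ has positive slope at $z_1$ and is larger at all $z>z_1$. Its minimizer lies below $z_1$, as claimed.

Equation~(\ref{eq:Lp}) also bounds the length in terms of the viscosity. For a relaxational liquid, the Cauchy--Schwarz inequality gives $K_0K_2\ge K_1^2$ and $K_1\ge\nu_r^2/c_\infty^2$. Thus
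\begin{equation}\label{eq:lowCM}
L_p\ge2\pi\sqrt{2K_1}\ge2\sqrt2\,\pi\,\frac{\nu_r}{c_\infty},
\end{equation}
with equality throughout only for Debye relaxation. If we know only that $0\le g\le c_\infty^2$, then $K_1$ and $K_2$ at fixed $\nu_r$ are smallest for a step of height $c_\infty^2$ starting at $t=0$. This gives $K_1\ge\nu_r^2/2c_\infty^2$ and $K_2\ge\nu_r^3/6c_\infty^4$, so that
\begin{equation}\label{eq:lowpos}
L_r\ge L_p\ge2\pi\left(\frac12+\frac1{\sqrt6}\right)^{1/2}\frac{\nu_r}{c_\infty}.
\end{equation}

\section{\label{sec:mct}Shear Waves -- Mode Coupling Theory}

We use the standard equations for structural relaxation on a finite grid of wavevectors \cite{franosch,goetze},
\begin{equation}\label{eq:mct}
t_k\dot\phi_k+\phi_k+\int_0^t m_k(t-t')\dot\phi_k(t')\,dt'=0,
\end{equation}
with $\phi_k(0)=1$ and microscopic times $t_k>0$. The memory functions and the shear relaxation function are
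\begin{equation}\label{eq:vertex}
m_k=\sum_{p,p'}V_{kpp'}\phi_p\phi_{p'},\qquad g=\sum_kv_k\phi_k^2,
\end{equation}
with $V_{kpp'}\ge0$. The shear vertex $v_k$ is proportional to $k^4$ times the squared logarithmic derivative of the structure factor \cite{goetze}. We assume $v_k>0$, meaning that no grid point falls exactly on a stationary point of the structure factor.

G\"otze and Sj\"ogren proved that these equations have a unique solution, and that each $\phi_k$ is a positive superposition of exponentials \cite{gs}. Products preserve this property, so the liquid is relaxational. We define
\begin{equation}
\tau_*=\max_k\int_0^\infty\phi_k\,dt,\quad
V=\max\Big\{1,\max_k\sum_{p,p'}V_{kpp'}\Big\},
\end{equation}
together with $v=\min_kv_k$ and $t_0=\max_kt_k$.

Consider any family of liquid states in which $\tau_*$ is finite and tends to infinity, while $V$, $t_0$, $\nu_\infty$, $c_\infty$, and $1/v$ stay bounded. We will show that there are positive constants $b_1$ and $b_2$ such that, for large $\tau_*$,
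\begin{equation}\label{eq:main}
b_1\frac{\eta}{\rho}\le L_p,\ L_r,\ L_0\le b_2\frac{\eta}{\rho}.
\end{equation}
No assumption is made about the type of glass transition singularity.

The Laplace transform of Eq.~(\ref{eq:mct}) reads
\begin{equation}\label{eq:lap}
\hat\phi_k=Y_k(1-s\hat\phi_k),\qquad Y_k=t_k+\hat m_k .
\end{equation}
At $s=0$ it gives $\int\phi_k\,dt=t_k+\int m_k\,dt$. By Cauchy--Schwarz, $\int m_k\,dt\le V\max_p\int\phi_p^2\,dt\le V\nu_r/v$. Using also $\phi_k^2\le\phi_k$, we find
\begin{equation}\label{eq:visc}
\frac vV(\tau_*-t_0)\le\nu_r\le c_\infty^2\tau_* .
\end{equation}
The viscosity is thus comparable to $\tau_*$. Equation~(\ref{eq:lowCM}) now supplies the lower bounds on $L_p$ and $L_r$.

For the upper bounds, we must exclude a weak relaxation much slower than $\tau_*$. Let $\phi_{k,n}$ and $Y_{k,n}$ be the coefficients of $(-s)^n$ in $\hat\phi_k$ and $Y_k$, and let $M_n=\max_k\phi_{k,n}$. Since $\phi_p$ decreases, $t\phi_p(t)\le\tau_*$. Applying this to one factor in $m_k$ gives
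\begin{equation}\label{eq:Yn}
Y_{k,0}\le\tau_*,\qquad Y_{k,n}\le V\tau_*M_{n-1}\quad(n\ge1).
\end{equation}
If $M_{n-1}$ is finite, then $Y_k$ has $n$ derivatives at $s=0^+$, and so does $\hat\phi_k=Y_k/(1+sY_k)$. By induction all moments are finite, and Eq.~(\ref{eq:lap}) yields
\begin{equation}\label{eq:rec}
\phi_{k,n}=Y_{k,n}+\sum_{i+j=n-1}Y_{k,i}\,\phi_{k,j}.
\end{equation}
By Eqs.~(\ref{eq:Yn}) and (\ref{eq:rec}), the series $M(x)=\sum_nM_nx^n$ is bounded, coefficient by coefficient, by $\tau_*[1+VxM(x)]^2$. A second induction bounds it in the same sense by the power series solving $F=\tau_*(1+VxF)^2$, which is
\begin{equation}
F(x)=\frac{4\tau_*}{\left(1+\sqrt{1-4V\tau_*x}\right)^2}.
\end{equation}
This series has positive coefficients and sums to $4\tau_*$ at $x=1/\tau_m$, where $\tau_m=4V\tau_*$. Therefore $\int\phi_ke^{t/\tau_m}dt\le4\tau_*$, and
\begin{equation}\label{eq:Kx}
K(-1/\tau_m)\le\nu_\infty+4c_\infty^2\tau_* .
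\end{equation}
Inserting this into Eq.~(\ref{eq:none}) gives the explicit upper bound
\begin{equation}\label{eq:up}
L_p,\ L_r,\ L_0\le4\pi\sqrt{V\tau_*\left(\nu_\infty+4c_\infty^2\tau_*\right)} .
\end{equation}

It remains to bound $L_0$ from below. We do so by finding a root with $\omega=\Gamma$. Let $d\mu=d\sigma/\tau$ on $\tau>0$. This measure has mass $c_\infty^2$ and first moment $\nu_r$, and by Eq.~(\ref{eq:Kx}) it is confined to $\tau\le\tau_m$. Times below $\tau_1=\nu_r/2c_\infty^2$ supply at most half of the first moment. The mass at $\tau\ge\tau_1$ is therefore at least $\nu_r/2\tau_m$.

On the ray $s=\Gamma(-1+i)$ we have
\begin{equation}
D\equiv|1+s\tau|^2=1-2\Gamma\tau+2\Gamma^2\tau^2,
\end{equation}
so that $D\ge1/2$ and $D\ge\Gamma^2\tau^2$. The second condition in Eq.~(\ref{eq:root}) says that $\Gamma$ is a stationary point of
\begin{equation}
\Psi(\Gamma)=\int\ln D\,d\mu-2\nu_\infty\Gamma .
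\end{equation}
Here $\Psi(0)=0$ and $\Psi'(0)=-2K_0<0$, while for $X\ge1$
\begin{equation}
\Psi(X/\tau_1)\ge\frac{\nu_r}{\tau_m}\ln X-c_\infty^2\ln2-\frac{2\nu_\infty X}{\tau_1}.
\end{equation}
By Eq.~(\ref{eq:visc}), $\nu_r/\tau_m$ stays bounded away from zero and $\tau_1\to\infty$. We may thus fix $X$ so that the right side is positive for all large $\tau_*$. Then $\Psi$ has a minimum at some $0<\Gamma<X/\tau_1$.

At this minimum $\Gamma\tau\le X\tau_m/\tau_1$, so $D$ is below a constant $D_0$. The first condition in Eq.~(\ref{eq:root}) assigns the root a wavevector with
\begin{equation}
u\ge\frac{K_1}{D_0}\ge\frac{\nu_r^2}{c_\infty^2D_0}.
\end{equation}
This completes the proof of Eq.~(\ref{eq:main}).

\section{\label{sec:data}ISBS -- Optimal Bounds from Data}

An ISBS experiment at one temperature yields frequencies $\omega_j>0$ and damping rates $\Gamma_j$ at wavevectors $q_j$, for $j=1,\dots,N$. As in Ref.~\cite{tjn}, we identify $s_j=-\Gamma_j+i\omega_j$ with a root of Eq.~(\ref{eq:disp}), so that
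\begin{equation}\label{eq:data}
K(s_j)=\kappa_j\equiv-s_j/q_j^2 .
\end{equation}
We treat the data as exact and ask which values of $L_p$ occur among all relaxational liquids obeying Eq.~(\ref{eq:data}). The method is the Hilbert space form of Nevanlinna--Pick interpolation \cite{krein}. Related bounds are known for dielectric data in a finite frequency range \cite{milton}.

Let $\langle f,h\rangle=\int\bar fh\,d\sigma$, let $\mathcal T$ denote multiplication by $\tau$, and set $f_j=1/(1+s_j\tau)$. Then
\begin{equation}\label{eq:res}
f_j+s_j\mathcal Tf_j=1,\qquad\langle1,f_j\rangle=\kappa_j .
\end{equation}
Taking inner products shows that the data determine two Hermitian matrices,
\begin{eqnarray}
R_{jk}&=&\langle f_j,f_k\rangle=\frac{s_k\kappa_k-\bar s_j\bar\kappa_j}{s_k-\bar s_j},\\
P_{jk}&=&\langle f_j,\mathcal Tf_k\rangle=\frac{\bar\kappa_j-\kappa_k}{s_k-\bar s_j}.
\end{eqnarray}
We assume that both are positive definite. For distinct $s_j$, this holds whenever the liquid has at least $N$ distinct positive relaxation times. We also define the vectors $a=R^{-1}\bar\kappa$ and $r_j=1/\bar s_j$, and the scalars $\chi=r^\dagger a$ and $d=r^\dagger P^{-1}r$.

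The constant function decomposes as $1=\sum_ja_jf_j+e$, with $e$ orthogonal to every $f_j$. Write $\langle e,e\rangle=y$ and $\langle e,\mathcal Te\rangle=y\theta$. Equation~(\ref{eq:res}) gives $\langle f_j,\mathcal Te\rangle=yr_j$. The matrix elements of $\mathcal T$ among $f_1,\dots,f_N,e$ are thus
\begin{equation}\label{eq:Tmat}
\begin{pmatrix}P&yr\\ yr^\dagger&y\theta\end{pmatrix}.
\end{equation}
For $y>0$, this matrix is nonnegative exactly when $\theta\ge yd$. For $y=0$, the value of $\theta$ is immaterial.

We now evaluate $K_0=\langle1,1\rangle$ and $K_1=\langle1,\mathcal T1\rangle$. We bound $K_2=\|\mathcal T1\|^2$ by projecting $\mathcal T1$ onto the same vectors. The result is
\begin{eqnarray}
K_0&=&a^\dagger Ra+y,\label{eq:K0}\\
K_1&=&a^\dagger Pa+y(\theta+2\,{\rm Re}\,\chi),\label{eq:K1}\\
K_2\ge\tilde K_2&\equiv&(Pa+yr)^\dagger R^{-1}(Pa+yr)\nonumber\\
&&+\,y|\theta+\chi|^2 .\label{eq:K2}
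\end{eqnarray}
By Eq.~(\ref{eq:Lp}), every compatible liquid has $L_p\ge L_{\min}$, where
\begin{equation}\label{eq:Lmin}
\left(\frac{L_{\min}}{2\pi}\right)^2=\inf_{y\ge0,\ \theta\ge yd}\left(K_1+\sqrt{K_0\tilde K_2}\right).
\end{equation}
The search over all spectra has been reduced to two real variables, for any $N$.

This bound cannot be improved. Given $y>0$ and $\theta\ge yd$, take an abstract space with basis $f_1,\dots,f_N,e$ and Gram matrix ${\rm diag}(R,y)$. Define $\mathcal T$ by Eq.~(\ref{eq:Tmat}), and define the vector $1$ as $\sum_ja_jf_j+e$. Equation~(\ref{eq:res}) then holds, as one checks by taking inner products with each basis vector and using $R_{jk}+s_kP_{jk}=\bar\kappa_j$. Hence $\langle1,(1+s_j\mathcal T)^{-1}1\rangle=\kappa_j$. Diagonalizing $\mathcal T$ produces a measure $\sigma$ on at most $N+1$ nonnegative times, which reproduces the data and has $K_2=\tilde K_2$. For $y=0$ we omit $e$.

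Letting $\theta\to\infty$ at fixed $y>0$ sends $K_1\to\infty$. By continuity, \emph{every} value of $L_p$ above $L_{\min}$ is compatible with the data.

The other two lengths are likewise unbounded. For $L_r$ this follows from $L_r\ge L_p$. For $L_0$, note that in the liquids just constructed $K(-x)/x$ exceeds $K_1$ and has a positive second derivative between $x=0$ and the first pole. It diverges at both ends of this interval. When $u$ falls just below its minimum, a double real root of Eq.~(\ref{eq:disp}) splits into a complex pair, so $L_0>2\pi\sqrt{K_1}$.

For a single measurement, $P=1/q^2$ and $R=2\Gamma/q^2$, which give
\begin{equation}
a^\dagger Pa=\frac{\omega^2+\Gamma^2}{4\Gamma^2q^2},\qquad
{\rm Re}\,\chi=\frac{\omega^2-\Gamma^2}{2\Gamma(\omega^2+\Gamma^2)} .
\end{equation}
If $\omega\ge\Gamma$, Eqs.~(\ref{eq:K1}) and (\ref{eq:lowCM}) yield
\begin{equation}\label{eq:one}
L_p\ge\Lambda\sqrt{\frac{1+\omega^2/\Gamma^2}{2}},
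\end{equation}
and the Debye liquid with $\tau=1/2\Gamma$ attains equality.

\section{\label{sec:randd}Results and Discussion}

Equation~(\ref{eq:Lp}) allows the propagation length to be measured without generating a wave. Write the creep compliance as $t/\eta+J_r(t)$, where the recoverable part $J_r$ tends to the steady state compliance $J_e$ \cite{ferry}. With $I=\int_0^\infty(J_e-J_r)\,dt$, we have $1/\rho K(s)=1/\eta+J_es-Is^2+o(s^2)$. Inversion gives $\rho K_1=\eta^2J_e$ and $\rho K_2=\eta^3J_e^2+\eta^2I$, so that
\begin{equation}\label{eq:creep}
L_p=2\pi\eta\left[\frac{J_e}{\rho}\left(1+\sqrt{1+\frac{I}{\eta J_e^2}}\right)\right]^{1/2}.
\end{equation}
One creep and recovery experiment thus fixes $L_p$, even when it exceeds the size of the sample.

The correction to the Debye value is substantial for ordinary stretching. For $g=c_\infty^2\exp(-\sqrt{t/\tau})$ and $\nu_\infty=0$, the moments are $K_0=2c_\infty^2\tau$, $K_1=12c_\infty^2\tau^2$, and $K_2=120c_\infty^2\tau^3$. Then $L_p=32.9\,c_\infty\tau$, which is 1.85 times the value for a Debye liquid with the same $\eta$ and $c_\infty$. We note that these moments refer to structural relaxation. A hydrodynamic long-time tail would make them diverge at $q=0$, and Eq.~(\ref{eq:crit}) would then have to be applied to the memory function at finite $q$.

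We next turn to the exponent. The published asymptotic solution of MCT at a generic transition gives $\eta\propto(\Delta_c-\Delta)^{-\gamma}$, where $\Delta$ is the packing fraction and $\Delta_c$ its critical value \cite{goetze,franosch}. Combined with this result, Eq.~(\ref{eq:main}) implies
\begin{equation}\label{eq:delta}
\delta=\gamma
\end{equation}
for all three lengths. For Percus--Yevick hard spheres $\gamma=2.46$ \cite{franosch}. Over the usual range $1/2\le\lambda<1$ of the MCT exponent parameter, $\gamma$ is at least 1.76 \cite{goetze,lunk}.

Inertia in the density equations cannot restore the smaller exponent for $L_p$ or $L_r$. The function $g$ in Eq.~(\ref{eq:vertex}) remains a sum of squares of normalized correlators, so $0\le g\le c_\infty^2$. Equation~(\ref{eq:lowpos}) then gives $\delta\ge\gamma$, although our upper bound requires overdamped dynamics. We have not repeated the computation of Ref.~\cite{das1}, and cannot say over what range a slope of 1.2 describes it. That value is not the asymptotic exponent of the equations treated here.

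The agreement found in TPP therefore needs another explanation. The moduli in Ref.~\cite{tjn} were fitted to a Havriliak--Negami function, which corresponds to
\begin{equation}
K(s)=\frac{c_\infty^2}{s}\left\{1-\left[1+(s\tau_s)^\alpha\right]^{-\beta}\right\}
\end{equation}
with $\alpha=0.61$ and $\beta=0.39$. At small $s$ this behaves as $s^{\alpha-1}$, so $S(\omega)\to0$ as $\omega\to0$ and the spectrum is peaked at every wavelength. For $q\to0$, Eq.~(\ref{eq:disp}) reduces to $(s\tau_s)^{2-\alpha}=-\beta(qc_\infty\tau_s)^2$. Its simple root at $\arg s=\pi/(2-\alpha)$ persists in the full equation, with $\omega/\Gamma\to1.21$. The fitted function thus has no threshold by any of the three criteria.

This is a defect of the fitting function at low frequency, since real TPP has a finite viscosity. The finite lengths of Ref.~\cite{tjn} arise from inserting the fitted $\tau_s$ into Eq.~(\ref{eq:debye}). Section~\ref{sec:data} shows that the frequencies and damping rates alone can establish only a lower bound.

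A fitted slope near 1.2 also does not require a divergence. As an illustration, take a length proportional to $e^{-T/T_1}$, sampled at 232, 234, 236, and 238~K. These are the four measured temperatures just above $T_c$, and we assume that they were the ones fitted. A least squares line on logarithmic axes against $T-T'$ gives $\delta=2.93~{\rm K}/T_1$ for $T'=231$~K and $\delta=32.9~{\rm K}/T_1$ for $T'=202$~K. The single choice $T_1=2.46$~K returns 1.19 and 13.4. The exponents reported for these two reference temperatures were 1.2 and 13.4 \cite{tjn}, so a length with no singularity reproduces both. This observation does not bear on the measured frequencies or on the reported decoupling temperature, which we have not reassessed.

\section{Conclusions}

We have replaced the Debye estimate of the shear wave propagation lengthscale with an exact formula in three moments of the stress relaxation function. For every distribution of relaxation times, it marks the onset of a single spectral peak whose frequency rises with wavevector.

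In overdamped MCT, the peak, reversal, and overdamping lengths are all comparable to the viscosity. They diverge with its exponent $\gamma$, so an exponent of 1.2 does not confirm the theory's asymptotic behavior.

A sharper test in TPP would combine creep recovery, which determines $L_p$ through Eq.~(\ref{eq:creep}), with ISBS, which bounds it independently through Eq.~(\ref{eq:Lmin}). With real data, that bound should be minimized over the experimental uncertainties. Extending the upper bound of Eq.~(\ref{eq:up}) to underdamped density fluctuations remains open.

\end{document}
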